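# A Short Proof of Covariance-aided Pilot Decontamination in Large-scale Antenna Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper concerns the theorem of Yin, Gesbert, Filippou and Liu on channel estimation with a large uniform linear array. The theorem states that the pilot-contaminated Bayesian estimate approaches the interference-free one when the desired and interfering paths arrive from disjoint angular intervals. We prove it in a few lines from the orthogonality principle, a scalar inequality and the sum of a geometric series. No rank estimate, asymptotic eigenbasis or circulant approximation is needed, and the angular densities remain arbitrary. The proof also gives a bound for every array size. Apart from one aliased configuration, the total squared gap between the two estimates stays bounded in mean while the channel energy grows linearly. We further show that the limit has to be understood in a normalized sense.

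## I. INTRODUCTION

A base station with many antennas can separate its users by simple beamforming, provided that it knows their channels. When neighboring cells reuse a pilot sequence, however, each channel estimate contains part of the interfering channels. This pilot contamination was identified in [1] as a limit on the performance of massive MIMO.

Yin, Gesbert, Filippou and Liu [2] found a remedy in the channel covariances. Their Theorem 1 says that the linear minimum mean square error (MMSE) estimate becomes free of interference as the number of antennas $M$ grows, if the angles of arrival (AOAs) of the interferers avoid those of the desired user. The argument uses three lemmas, on the dimension of a span of steering vectors, on the rank of a covariance matrix, and on its null space. It then inverts the received covariance on asymptotically orthogonal subspaces. This route is delicate. A covariance generated by an AOA density is positive definite for every $M$, because a nonzero polynomial has finitely many zeros. The subspace relations are therefore approximations, and their errors have to be carried through a matrix inverse.

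Related work also rests on the eigenstructure. The extension to several clusters in [3] refers to [2] for its proof. In [4], the eigenspaces are approximated by Szegő's theory of Toeplitz matrices. You *et al.* [5] show that the interference-free error is attained when the covariances are exactly orthogonal, and pass to disjoint AOAs through an asymptotic diagonalization. Exact and asymptotic orthogonality are also discussed in [6], [7]. A related estimator is analyzed in [8] for covariances of uniformly bounded spectral norm, a property that arbitrary densities need not have.

In this paper we avoid analyzing the contaminated filter. We apply the *interference-free* filter to the *contaminated* observation, and note that the MMSE estimate is at least as close to the interference-free estimate as this output is. It then suffices to bound the response of one filter, built from one covariance matrix, to one steering vector. The orthogonality principle behind this comparison is classical [9], and the geometric series is also used in [2, Appendix C]. Our contribution is to link the two directly, which removes the three lemmas and the subspace decomposition. The whole proof is in Section III-B. The appendix only proves two supplements on the mode of convergence.

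Our notation is the following. Vectors and matrices are in boldface. The superscripts $T$, $*$ and $H$ mean transpose, conjugate and conjugate transpose. The Euclidean norm is $\|\cdot\|$ and the $\ell^1$ norm is $\|\cdot\|_1$. We write $\mathbf A\preceq\mathbf B$ when $\mathbf B-\mathbf A$ is positive semidefinite.

## II. SIGNAL AND CHANNEL MODELS

The model is that of [2]. One user in each of $L\ge2$ cells sends the same pilot $\mathbf s\in\mathbb C^\tau$, with $\|\mathbf s\|^2=\tau$. The base station of the first cell receives

$$\mathbf Y=\sum_{l=1}^L\mathbf h_l\mathbf s^T+\mathbf N, \tag{1}$$

where $\mathbf N$ has i.i.d. $\mathcal{CN}(0,\sigma_n^2)$ entries, $\sigma_n^2>0$. The desired channel is $\mathbf h_1$. Each channel consists of an arbitrary number $P$ of paths,

$$\mathbf h_l=\frac1{\sqrt P}\sum_{p=1}^P\mathbf a(\theta_{lp})\,\alpha_{lp}. \tag{2}$$

For wavelength $\lambda$ and antenna spacing $0<D\le\lambda/2$, the steering vector has entries

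$$[\mathbf a(\theta)]_m=e^{-j2\pi m\frac D\lambda\cos\theta},\qquad m=0,\dots,M-1. \tag{3}$$

The gains are $\alpha_{lp}\sim\mathcal{CN}(0,\delta_l^2)$ with $\delta_l>0$. The angle $\theta_{lp}$ has a density $p_l$ that vanishes outside $\Theta_l\triangleq[\theta_l^{\min},\theta_l^{\max}]\subset[0,\pi]$. Gains, angles and noise are all independent. Hence

$$\mathbf R_l\triangleq\mathbb E\{\mathbf h_l\mathbf h_l^H\}=\delta_l^2\int\mathbf a(\theta)\mathbf a(\theta)^Hp_l(\theta)\,d\theta. \tag{4}$$

Reference [2] also uses a Gaussian model, with independent channels $\mathbf h_l\sim\mathcal{CN}(\mathbf 0,\mathbf R_l)$. Section III involves only second moments, so it covers both models.

## III. COVARIANCE-BASED CHANNEL ESTIMATION

### A. Estimation with and without Interference

Correlating (1) with the pilot gives

$$\mathbf z\triangleq\mathbf Y\mathbf s^*/\tau=\mathbf h_1+\mathbf g+\mathbf w. \tag{5}$$

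The interference $\mathbf g\triangleq\sum_{l\ge2}\mathbf h_l$ has covariance $\mathbf Q\triangleq\sum_{l\ge2}\mathbf R_l$. The noise $\mathbf w$ has covariance $\eta\mathbf I$, where $\eta\triangleq\sigma_n^2/\tau$. Put

$$\mathbf C\triangleq\mathbf R_1+\mathbf Q+\eta\mathbf I,\qquad\mathbf F\triangleq\mathbf R_1(\mathbf R_1+\eta\mathbf I)^{-1}.$$

The contaminated and interference-free estimates [2, (18) and (22)] are then

$$\widehat{\mathbf h}_1=\mathbf R_1\mathbf C^{-1}\mathbf z,\qquad\widehat{\mathbf h}_1^{\text{no int}}=\mathbf F(\mathbf h_1+\mathbf w). \tag{6}$$

We denote their difference by $\mathbf d\triangleq\widehat{\mathbf h}_1-\widehat{\mathbf h}_1^{\text{no int}}$.

### B. Large Scale Analysis

The conclusion of [2, Theorem 1] is written as $\lim_{M\to\infty}\widehat{\mathbf h}_1=\widehat{\mathbf h}_1^{\text{no int}}$. Both sides have growing dimension, and no mode of convergence is specified. We measure $\|\mathbf d\|^2$ against the channel energy $\mathbb E\|\mathbf h_1\|^2=M\delta_1^2$, in keeping with the normalized error [2, (34)] by which the theorem is tested there. Proposition 1 below shows that the statement is false without normalization.

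The separation of a direction $\phi$ from the desired AOAs is measured by

$$\gamma(\phi)\triangleq\min_{\theta\in\Theta_1}\Big|\sin\Big(\pi\tfrac D\lambda(\cos\theta-\cos\phi)\Big)\Big|. \tag{7}$$

We use the convention $1/0=\infty$.

**Theorem 1.** *Let the densities $p_1,\dots,p_L$ be arbitrary, and let $\Theta_2,\dots,\Theta_L$ be disjoint from $\Theta_1$. Then*

$$\lim_{M\to\infty}\frac{\mathbb E\|\widehat{\mathbf h}_1-\widehat{\mathbf h}_1^{\text{no int}}\|^2}{\mathbb E\|\mathbf h_1\|^2}=0. \tag{8}$$

*More precisely, for every $M$,*

$$\mathbb E\|\mathbf d\|^2\le\sum_{l=2}^L\delta_l^2\int\min\Big\{M,\frac{\delta_1^2}{4\eta\,\gamma(\phi)^2}\Big\}\,p_l(\phi)\,d\phi. \tag{9}$$

*Proof:* By (6), the difference $\mathbf d$ is uncorrelated with the observation:

$$\mathbb E\{\mathbf d\mathbf z^H\}=\mathbf R_1\mathbf C^{-1}\mathbf C-\mathbf F(\mathbf R_1+\eta\mathbf I)=\mathbf 0.$$

Thus $\mathbf F\mathbf g=\mathbf d+(\mathbf F-\mathbf R_1\mathbf C^{-1})\mathbf z$ is a sum of two uncorrelated terms. With (4), this gives

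$$\mathbb E\|\mathbf d\|^2\le\mathbb E\|\mathbf F\mathbf g\|^2=\sum_{l=2}^L\delta_l^2\int\|\mathbf F\mathbf a(\phi)\|^2p_l(\phi)\,d\phi. \tag{10}$$

For $x\ge0$ we have $(x+\eta)^2\ge4\eta x$, so $x^2/(x+\eta)^2\le\min\{1,x/(4\eta)\}$. Applying this to the eigenvalues of $\mathbf R_1$,

$$\mathbf F^H\mathbf F\preceq\mathbf I,\qquad\mathbf F^H\mathbf F\preceq\frac{\mathbf R_1}{4\eta}. \tag{11}$$

For $\theta\in\Theta_1$ and $t=\frac D\lambda(\cos\theta-\cos\phi)$, summing a geometric series gives

$$|\mathbf a(\theta)^H\mathbf a(\phi)|=\Big|\sum_{m=0}^{M-1}e^{j2\pi mt}\Big|\le\frac1{|\sin\pi t|}\le\frac1{\gamma(\phi)}. \tag{12}$$

By (4), it follows that $\mathbf a(\phi)^H\mathbf R_1\mathbf a(\phi)\le\delta_1^2/\gamma(\phi)^2$. So (11) bounds $\|\mathbf F\mathbf a(\phi)\|^2$ both by $M$ and by $\delta_1^2/(4\eta\gamma(\phi)^2)$, and (10) yields (9).

Finally, if $\phi\in(0,\pi)\setminus\Theta_1$, then $0<|t|<1$ for all $\theta$ in the compact set $\Theta_1$, so $\gamma(\phi)>0$. Each interfering AOA lies in $(0,\pi)\setminus\Theta_1$ with probability one. After division by $M$, the minimum in (9) is at most $1$ and tends to $0$ at every such $\phi$. Dominated convergence gives (8). $\square$

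## IV. DISCUSSIONS

The bound (9) also controls the loss in mean squared error. The error $\mathbf h_1-\widehat{\mathbf h}_1^{\text{no int}}$ is uncorrelated with $\mathbf h_1+\mathbf w$ and with $\mathbf g$, hence with $\mathbf d$. By (10) and (11), the mean squared errors of the two estimates satisfy

$$\mathcal M_1-\mathcal M_1^{\text{no int}}=\mathbb E\|\mathbf d\|^2\le\frac{\operatorname{tr}\{\mathbf R_1\mathbf Q\}}{4\eta}. \tag{13}$$

This holds for any array geometry. It is a quantitative form of the exact orthogonality criterion of [5, Theorem 1].

Next, let $\gamma_0$ be the minimum of $\gamma$ over $\Theta_2\cup\dots\cup\Theta_L$, and let $\beta\triangleq\sum_{l\ge2}\delta_l^2$. We have $\gamma_0>0$ except in one aliased configuration: $D=\lambda/2$, one of the directions $0,\pi$ belongs to $\Theta_1$, and the other belongs to an interfering interval. Theorem 1 includes that configuration. In all others, (9) gives

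$$\mathbb E\|\mathbf d\|^2\le K\triangleq\frac{\delta_1^2\beta}{4\eta\gamma_0^2}\quad\text{for all }M, \tag{14}$$

so the ratio in (8) is $O(1/M)$. The derivation of (14) does not need densities, and so it also covers intervals reduced to a point. Moreover, the only property of $\Theta_1$ used above is compactness, so the desired paths may form several clusters, as in [3].

We end with two supplements on the mode of convergence. For these, the array grows by appending antennas. The angles and gains in (2) stay fixed, and the noise and the Gaussian-model channels are initial segments of stationary sequences. This convention does not affect the distribution of $\mathbf d$ at any given $M$.

**Proposition 1.** *Under the assumptions of Theorem 1, the first entry of $\mathbf d$ converges in mean square to a random variable of positive variance.*

*Proof:* See Appendix A. $\square$

Thus neither $\|\mathbf d\|$ nor the first entry of $\mathbf d$ tends to zero, even in probability. Normalization is necessary, and the order $1/M$ obtained from (14) is exact.

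**Proposition 2.** *If in addition $\gamma_0>0$, then $\|\mathbf d\|^2/M\to0$ almost surely, in both channel models.*

*Proof:* See Appendix B. $\square$

In the aliased configuration we claim only the mean square convergence (8), and the convergence in probability that it implies.

## V. CONCLUSIONS

The decontamination theorem of [2] follows from one comparison. The gap between the contaminated and interference-free estimates is no larger, in mean square, than the interference passed by the interference-free filter. A geometric series bounds this leakage for arbitrary AOA densities and for every array size.

## APPENDIX

Both proofs use the following observation. Let $X$ be a square-integrable random variable that does not depend on $M$, and put

$$\mathbf x_M\triangleq\mathbf C^{-1}\mathbb E\{\mathbf zX^*\}. \tag{15}$$

Then $\mathbf x_M^H\mathbf z$ is the orthogonal projection of $X$ onto the span of the entries of $\mathbf z$. These spans increase with $M$, so the projections converge in mean square. Since $\mathbf C\succeq\eta\mathbf I$, the vectors $\mathbf x_M$, padded with zeros, form a Cauchy sequence in $\ell^2$ and converge as well.

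### A. Proof of Proposition 1:

Let $X$ be the first entry of $\mathbf h_1$. Then $\mathbf x_M^H\mathbf z$ is the first entry of $\widehat{\mathbf h}_1$, which therefore converges in mean square. The same argument without interference applies to $\widehat{\mathbf h}_1^{\text{no int}}$. Hence the first entry of $\mathbf d$ converges. It is the sum of $\mathbf x_M^H\mathbf g$ and a term uncorrelated with $\mathbf g$, so it suffices to show that $\mathbb E|\mathbf x_M^H\mathbf g|^2$ has a positive limit.

Put $\xi_M(\omega)\triangleq\sum_m[\mathbf x_M]_me^{jm\omega}$. The substitution $\omega=2\pi\frac D\lambda\cos\theta$ in (4) gives

$$\mathbb E|\mathbf x_M^H\mathbf g|^2=\int_{-\pi}^{\pi}|\xi_M|^2q\,d\omega,\qquad\mathbb E|\mathbf x_M^H\mathbf z|^2=\int_{-\pi}^{\pi}|\xi_M|^2c\,d\omega.$$

Here $q\ge0$ and $c\ge q+\eta/(2\pi)$ are integrable functions independent of $M$, and $\int q\,d\omega=\beta>0$.

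The second identity holds for any coefficient vector. Applied to differences, it shows that $\xi_M$ has a limit $\xi$ in $L^2(c\,d\omega)$. This limit is nonzero, because the norms of the projections are nondecreasing and positive at $M=1$. The convergence also holds in $L^2(d\omega)$, so the Fourier coefficients of $\xi$ of negative index vanish. A nonzero $L^2$ function with this property is nonzero almost everywhere [10, Theorem 17.18]. Therefore

$$\mathbb E|\mathbf x_M^H\mathbf g|^2\to\int_{-\pi}^{\pi}|\xi|^2q\,d\omega>0.\qquad\square$$

### B. Proof of Proposition 2:

If $\mathbf v_M$ are zero-mean circular Gaussian vectors with $\mathbb E\|\mathbf v_M\|^2\le K$, then $\mathbb E\|\mathbf v_M\|^4\le2K^2$. The series $\sum_M\|\mathbf v_M\|^4/M^2$ then has finite mean, so $\|\mathbf v_M\|^2/M\to0$ almost surely. By (14), this settles the Gaussian model. In model (2) it settles the noise part of $\mathbf d$, which is Gaussian and uncorrelated with the rest.

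Since $\mathbf R_1\mathbf C^{-1}=\mathbf F(\mathbf I-\mathbf Q\mathbf C^{-1})$, the rest is

$$\mathbf d'=\mathbf F\big(\mathbf g-\mathbf Q\mathbf C^{-1}(\mathbf h_1+\mathbf g)\big).$$

The entries of $\mathbf h_1+\mathbf g$ are bounded in modulus by $A\triangleq P^{-1/2}\sum_{l,p}|\alpha_{lp}|$, which does not depend on $M$. With $\mathbf b(\theta)\triangleq\mathbf C^{-1}\mathbf Q\mathbf a(\theta)$, equations (4), (11) and (12) give

$$\|\mathbf d'\|^2\le\frac{\delta_1^2A^2}{4\eta}\int\big(\gamma_0^{-1}+\|\mathbf b(\theta)\|_1\big)^2p_1(\theta)\,d\theta.$$

For $\theta\in\Theta_1$, the relations $\eta\mathbf I\preceq\mathbf C$ and $\mathbf Q\preceq\mathbf C$ imply

$$\frac\eta M\|\mathbf b\|_1^2\le\eta\|\mathbf b\|^2\le\mathbf a^H\mathbf Q\mathbf C^{-1}\mathbf Q\mathbf a\le\mathbf a^H\mathbf Q\mathbf a\le\frac\beta{\gamma_0^2}.$$

By dominated convergence, it remains to prove $\|\mathbf b(\theta)\|_1=o(\sqrt M)$ for each fixed $\theta\in\Theta_1$.

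Let $\zeta(\phi)\triangleq e^{j2\pi\frac D\lambda(\cos\phi-\cos\theta)}$, so that $|1-\zeta|\ge2\gamma_0$ on the interfering intervals. In (15), take

$$X=\frac1{\sqrt P}\sum_{l\ge2}\sum_p\frac{\alpha_{lp}}{1-\zeta(\theta_{lp})^*},\qquad\mathbf u\triangleq\mathbb E\{\mathbf zX^*\}=\sum_{l\ge2}\delta_l^2\int\frac{\mathbf a(\phi)}{1-\zeta(\phi)}p_l(\phi)\,d\phi.$$

Let $\mathbf J$ reverse the order of the entries of a vector. Then $\mathbf J\mathbf a(\phi)^*=\kappa\,\zeta(\phi)^{M-1}\mathbf a(\phi)$, where $\kappa\triangleq e^{j2\pi(M-1)\frac D\lambda\cos\theta}$. Since $\mathbf a(\phi)^H\mathbf a(\theta)=(1-\zeta^M)/(1-\zeta)$, we obtain

$$\mathbf Q\mathbf a(\theta)=\mathbf u+\kappa^*\mathbf J\mathbf u^*.$$

The matrix $\mathbf C$ is Hermitian Toeplitz, so $\mathbf J\mathbf C^*\mathbf J=\mathbf C$. Hence $\mathbf b(\theta)=\mathbf x_M+\kappa^*\mathbf J\mathbf x_M^*$. For any fixed $N$, the Cauchy–Schwarz inequality now gives

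$$\frac{\|\mathbf b(\theta)\|_1}{2\sqrt M}\le\frac{\|\mathbf x_M\|_1}{\sqrt M}\le\sqrt{\frac NM}\,\|\mathbf x_M\|+\Big(\sum_{m\ge N}|[\mathbf x_M]_m|^2\Big)^{1/2}.$$

As $\mathbf x_M$ converges in $\ell^2$, the right side tends to zero when we let $M\to\infty$ and then $N\to\infty$. $\square$

## REFERENCES

[1] T. L. Marzetta, "Noncooperative cellular wireless with unlimited numbers of base station antennas," *IEEE Trans. Wireless Commun.*, vol. 9, no. 11, 2010.

[2] H. Yin, D. Gesbert, M. Filippou, and Y. Liu, "A coordinated approach to channel estimation in large-scale multiple-antenna systems," *IEEE J. Sel. Areas Commun.*, vol. 31, no. 2, 2013. arXiv:1203.5924.

[3] H. Yin, D. Gesbert, and L. Cottatellucci, "Dealing with interference in distributed large-scale MIMO systems: A statistical approach," arXiv:1310.6674.

[4] A. Adhikary, J. Nam, J.-Y. Ahn, and G. Caire, "Joint spatial division and multiplexing," arXiv:1209.1402.

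[5] L. You, X. Gao, X.-G. Xia, N. Ma, and Y. Peng, "Pilot reuse for massive MIMO transmission over spatially correlated Rayleigh fading channels," arXiv:1502.05433.

[6] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO has unlimited capacity," arXiv:1705.00538.

[7] E. Björnson, J. Hoydis, and L. Sanguinetti, "Massive MIMO networks: Spectral, energy, and hardware efficiency," *Found. Trends Signal Process.*, vol. 11, no. 3–4, 2017.

[8] H. Yin, L. Cottatellucci, D. Gesbert, R. R. Müller, and G. He, "Robust pilot decontamination based on joint angle and power domain discrimination," *IEEE Trans. Signal Process.*, vol. 64, no. 11, 2016. arXiv:1509.06024.

[9] T. Kailath, A. H. Sayed, and B. Hassibi, *Linear Estimation*. Prentice Hall, 2000.

[10] W. Rudin, *Real and Complex Analysis*, 3rd ed. McGraw-Hill, 1987.
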